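\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\E}{\mathcal E}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\I}{\operatorname{Im}}
\newcommand{\Rt}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fixed-energy inverse scattering with one-sided conditions]{Uniqueness in inverse scattering at a fixed energy under one-sided conditions at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the recovery of a real short-range potential in $\R^n$ from its scattering matrix at one positive energy. Uniqueness fails in general, because there are transparent potentials. The known uniqueness theorems require exponential decay or a special form of the potential near infinity. We prove that two different potentials with the same scattering matrix must cross outside every ball. That is, for $n\ge2$, two short-range potentials with the same scattering matrix coincide if one of them is not smaller than the other near infinity. No smoothness, symmetry or asymptotic expansion is assumed. For $n\ge3$ we also show that decay is needed from one side only. In particular, an exponentially decaying potential is determined among all uniformly H\"older continuous short-range potentials that are bounded from one side by a decaying exponential. The proofs combine an estimate for the relative scattering matrix with Runge approximation by scattering solutions.
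\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The determination of an interaction from measurements at a single energy is a basic problem in quantum scattering, and in acoustics it corresponds to imaging an inhomogeneous medium at a single frequency (see, e.g., \cite{CS,KG}). This paper deals with uniqueness for potentials that extend to infinity and may decay slowly.

We first describe the problem. Let $n\ge2$, fix $k>0$ and put $\jx=(1+|x|^2)^{1/2}$. A measurable function $V:\R^n\to\R$ is a \emph{short-range potential} if
\begin{equation}\label{sr}
|V(x)|\le C\jx^{-\rho}\qquad\text{for some }\rho>1 .
\end{equation}
Let $L^{2,t}$ be the space with norm $\|\jx^tf\|$, where $\|\cdot\|$ is the norm of $L^2(\R^n)$, and let $H^{2,t}$ be the corresponding Sobolev space of order two. The pairing $(\cdot,\cdot)$ is that of $L^2$ and is linear in the first argument. Fix $s\in(1/2,\rho/2)$. By the limiting absorption principle, the operators
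\[
R^\pm=\lim_{\varepsilon\downarrow0}(-\Delta+V-k^2\mp i\varepsilon)^{-1}:L^{2,s}\to H^{2,-s}
\]
exist and are bounded, and $(R^+)^*=R^-$. We write $R_0^\pm$ when $V=0$. Define the bounded operator $\Gamma:L^{2,s}\to L^2(\Sp)$ by
\[
(\Gamma f)(d)=c_k\int_{\R^n}e^{-ikd\cdot x}f(x)\,dx,\qquad c_k^2=\tfrac12k^{n-2}(2\pi)^{-n},
\]
so that $\Gamma^*g$ is a Herglotz wave function. The \emph{scattering solutions} $U^\pm g$ of $(-\Delta+V-k^2)u=0$ and the \emph{scattering matrix} $S$ are given by
\[
U^\pm=(I-R^\pm V)\Gamma^*,\qquad S=I-2\pi i\,\Gamma VU^+ .
\]
The operator $S$ is unitary on $L^2(\Sp)$, $S-I$ is compact, and
\begin{equation}\label{pm}
U^+=U^-S .
\end{equation}
For these facts see \cite{Ag,Ya} and \cite[Chapter 14]{Ho}. If $\rho>n$, then $S-I$ is a constant multiple of the far-field operator. The inverse problem is to find $V$ from $S$.

The answer is positive when the potential decays fast enough. For compactly supported potentials and $n\ge3$ it follows from the method of Sylvester and Uhlmann \cite{SU,NSU,No88}, and for $n=2$ from that of Bukhgeim \cite{Bu,BIY}. Novikov \cite{No94} proved uniqueness for exponentially decaying potentials in $\R^3$; see \cite{ER,UV} for $n\ge3$.

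Without such decay the answer is negative. Newton and Sabatier \cite{Ne,Sa} found radial potentials in $\R^3$ that are \emph{transparent}, that is, $S=I$. These potentials have oscillating tails of size $|x|^{-3/2}$. Grinevich and Novikov \cite{GN} constructed transparent potentials of Schwartz class in the plane.

Between these two situations, the available results prescribe the form of the tail. If $V$ has an expansion in homogeneous terms, then for $n\ge3$ the singularities of the kernel of $S$ determine these terms \cite{JS,WY}. This gives uniqueness when $V$ equals a finite or convergent sum of such terms outside a ball \cite{WY,We}. Radial potentials that extend analytically in the radius were studied in \cite{DN}. These results do not cover a general potential whose tail is smaller than every power but larger than every exponential. The examples above change sign arbitrarily far from the origin, which raises the following question: \emph{can uniqueness fail without sign changes at infinity?}

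We prove that it cannot, for all short-range potentials and in all dimensions $n\ge2$. For $n\ge3$ we show in addition that a bound on the negative part of the difference of the two potentials can replace the usual bound on its modulus. We are not aware of earlier uniqueness theorems of this one-sided type for general potentials without compact support.

Several ideas in the proofs come from earlier work. For potentials that are ordered in the whole space, the monotonicity of the scattering phases is classical \cite{Ka,Ya}. The splitting of a scattering operator into a definite and a compact part underlies the factorization method \cite{KG}. Its combination with localized solutions \cite{Ge} is the monotonicity method of \cite{HPS,GH}, which was developed for compactly supported scatterers. Approximation by scattering solutions on bounded sets, and uniqueness for potentials that agree outside a ball, can be found in \cite{We}. Here the definite part is carried by the tail. Our main estimate (Lemma \ref{key}) bounds the whole difference of the potentials by its negative part, and we apply it to exponentially growing solutions as well as to localized ones.

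The main results are stated in Section \ref{sec2}. Section \ref{sec3} contains the approximation lemmas and the analysis of the relative scattering matrix. The main results are proved in Section \ref{sec4}, and Section \ref{sec5} lists what remains open.

\section{The main results}\label{sec2}

Throughout, $V_1$ and $V_2$ are short-range potentials, and the subscript $j=1,2$ marks the operators associated with $V_j$. Inequalities between potentials are meant almost everywhere.

\begin{theorem}\label{main1}
Let $n\ge2$, and assume that $V_1\ge V_2$ outside some ball. If $S_1=S_2$, then $V_1=V_2$ in $\R^n$.
\end{theorem}

\begin{corollary}\label{cor}
$(i)$ A nonzero transparent short-range potential takes positive and negative values, on sets of positive measure, outside every ball.

$(ii)$ Fix a short-range potential $V_*$. Consider the short-range potentials that are equal to $V_*(x)+p(|x|)$ outside some ball, where the ball and $p$ depend on the potential and $p$ is a real logarithmico-exponential function. Two such potentials with the same scattering matrix coincide.
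\end{corollary}

Part (ii) allows unknown tails such as $e^{-\sqrt{|x|}}$, $|x|^{-\log|x|}$ and $|x|^{-2}/\log|x|$, together with an unknown bounded core of any shape. In the next theorem the difference of the potentials may change sign outside every ball.

\begin{theorem}\label{main2}
Let $n\ge3$.

$(i)$ Assume that $V_1,V_2$ satisfy \eqref{sr} with $\rho>n$, and that for every $\sigma>0$ there is $C_\sigma$ with
\[
V_1(x)-V_2(x)\ge-C_\sigma e^{-\sigma|x|}.
\]
If $S_1=S_2$, then $V_1=V_2$.

$(ii)$ Assume that $|V_2|\le Ce^{-\delta|x|}$ for some $\delta>0$. Let $V_1$ be a uniformly H\"older continuous short-range potential such that
\[
V_1\ge-Ce^{-\delta|x|}\ \text{ in }\R^n\qquad\text{or}\qquad V_1\le Ce^{-\delta|x|}\ \text{ in }\R^n .
\]
Let $\Omega\subset\Sp$ be open and nonempty. If $S_1g=S_2g$ for all $g\in L^2(\Sp)$ vanishing outside $\Omega$, then $V_1=V_2$.
\end{theorem}

\begin{remark}
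(i) By the example of \cite{GN}, the hypothesis of Theorem \ref{main1} cannot be weakened to $V_1-V_2\ge-C_N\jx^{-N}$ for all $N$.

(ii) In the Born approximation, $S_1=S_2$ means that the Fourier transform of $V_1-V_2$ vanishes for $|\xi|<2k$. Functions with a spectral gap are known to oscillate (see \cite{EN}). The theorems above are nonlinear statements of this kind, and they need no smallness assumption.
\end{remark}

\section{Scattering solutions and the relative scattering matrix}\label{sec3}

For a short-range potential $V$ put $P=-\Delta+V-k^2$, and let $\E$ be the range of $U^+$. By \eqref{pm}, $\E$ is also the range of $U^-$. A solution of $Pv=0$ in an open set always means an $H^2_{\rm loc}$ solution. We write $B_a=\{|x|<a\}$.

\subsection{Approximation by scattering solutions}

We need two known results. The first is Agmon's division theorem \cite[Sections 3 and 4]{Ag}:
\begin{equation}\label{agmon}
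F\in L^{2,t},\quad t>1/2,\quad \Gamma F=0\qquad\Longrightarrow\qquad R_0^+F\in H^{2,t-1}.
\end{equation}
The second is the Carleman estimate \cite[Proposition 14.7.1]{Ho}: for $m>0$,
\begin{equation}\label{carl}
2k\sqrt m\,\big\||x|^mz\big\|\le\big\||x|^{m+1}(\Delta+k^2)z\big\|,\qquad z\in C_0^\infty(\R^n\setminus\{0\}).
\end{equation}

\begin{lemma}\label{decay}
Let $\sigma>0$ and $e^{\sigma|x|}f\in L^2$. Assume that $(f,u)=0$ for all $u\in\E$, and put $w=R^+f$.

$(a)$ If $f$ is supported in a compact set $K$ with connected complement, then $w=0$ outside $K$.

$(b)$ For $0<\sigma'<\sigma$, both $e^{\sigma'|x|}w$ and $e^{\sigma'|x|}\nabla w$ are square integrable.
\end{lemma}

\begin{proof}
The resolvent identity gives $w=R_0^+(f-Vw)$, and the assumption gives
\[
\Gamma(f-Vw)=(U^-)^*f=0 .
\]
If $w\in L^{2,t}$ with $t\ge-s$, then $f-Vw\in L^{2,t+\rho}$ and $t+\rho>1/2$. Hence $w\in H^{2,t+\rho-1}$ by \eqref{agmon}. Since $\rho>1$, repeating this step shows that $w\in H^{2,t}$ for every $t$.

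Fix $a\ge1$ and a smooth function $\chi$ with $\chi=0$ in $B_a$ and $\chi=1$ outside $B_{a+1}$. Then
\[
(\Delta+k^2)(\chi w)=V\chi w+F,\qquad F=[\Delta,\chi]w-\chi f .
\]
By density, \eqref{carl} applies to $z=\chi w$. As $|x|V$ is bounded, the term $V\chi w$ can be absorbed, and for some $m_0$ we get
\begin{equation}\label{mom}
\big\||x|^m\chi w\big\|\le\big\||x|^{m+1}F\big\|,\qquad m\ge m_0 .
\end{equation}

(a) Take $a$ with $K\subset B_a$. The right side of \eqref{mom} is at most $(a+1)^{m+1}\|F\|$. Letting $m\to\infty$, we find that $w=0$ for $|x|>a+1$. By unique continuation, $w=0$ in the connected set $\R^n\setminus K$.

(b) Let $\sigma'<\sigma''<\sigma$. Since $(\sigma''|x|)^m\le m!\,e^{\sigma''|x|}$, \eqref{mom} implies
\[
\sum_{m\ge m_0}\frac{(\sigma')^m}{m!}\big\||x|^m\chi w\big\|
\le\big\||x|e^{\sigma''|x|}F\big\|\sum_{m\ge m_0}\Big(\frac{\sigma'}{\sigma''}\Big)^m<\infty,
\]
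where $m$ runs over integers. Thus $e^{\sigma'|x|}w\in L^2$. The bound for $\nabla w$ follows from the interior estimate for $Pw=f$ on unit balls.
\end{proof}

Let $X_\sigma$ be the Hilbert space with norm $\|e^{-\sigma|x|}u\|$. It contains $L^{2,-s}$, and hence $\E$, for every $\sigma>0$.

\begin{lemma}\label{runge}
$(a)$ Let $K$ be compact with connected complement, and let $Pv=0$ in a neighborhood of $K$. Then $v$ is a limit in $L^2(K)$ of elements of $\E$.

$(b)$ Let $Pv=0$ in $\R^n$ and $v\in X_{\sigma'}$ with $0<\sigma'<\sigma$. Then $v$ is a limit in $X_\sigma$ of elements of $\E$.
\end{lemma}

\begin{proof}
In case (a) let $f\in L^2$ be supported in $K$, and in case (b) let $e^{\sigma|x|}f\in L^2$. By the Hahn--Banach theorem it is enough to show that $(f,v)=0$ whenever $f$ annihilates $\E$. Put $w=R^+f$.

In case (a), $w\in H^2$ is supported in $K$ by Lemma \ref{decay}(a). Therefore $(f,v)=(Pw,v)=(w,Pv)=0$.

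In case (b), let $\chi_r(x)=\chi_1(x/r)$, where $\chi_1\in C_0^\infty$ equals $1$ near the origin. Then
\[
0=(P(\chi_rw),v)=(\chi_rf,v)-([\Delta,\chi_r]w,v).
\]
By Lemma \ref{decay}(b), the last term tends to $0$ as $r\to\infty$.
\end{proof}

\subsection{A one-sided estimate and the eigenvalues of $S_2^*S_1$}

Put $W=V_1-V_2$ and $W_-=\max(-W,0)$. We include a proof of the following standard two-potential formula.

\begin{lemma}\label{two}
For $g,h\in L^2(\Sp)$,
\begin{equation}\label{twop}
((S_1-S_2)g,h)=-2\pi i\,(WU_1^+g,U_2^-h).
\end{equation}
In particular, if $S_1=S_2$, then
\begin{equation}\label{orth}
(Wu_1,u_2)=0\qquad\text{for all }u_1\in\E_1,\ u_2\in\E_2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $u=U_1^+g$ and $v=U_2^-h$. Then $u=\Gamma^*g-R_0^+V_1u$ and $v=\Gamma^*h-R_0^-V_2v$. Insert the second equation in $(V_1u,v)$ and the first in $(u,V_2v)$, and subtract. The terms containing $R_0^\pm$ cancel, so
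\[
(Wu,v)=(\Gamma V_1U_1^+g,h)-(\Gamma^*g,V_2v).
\]
The same identity with $V_1$ replaced by $V_2$ shows that the last pairing equals $(\Gamma V_2U_2^+g,h)$. This proves \eqref{twop}, and \eqref{orth} follows from \eqref{pm}.
\end{proof}

\begin{lemma}\label{key}
Let $G$ be a subspace of $L^2(\Sp)$ such that $\I(S_2^*S_1g,g)\ge0$ for all $g\in G$, and let $j\in\{1,2\}$.

$(a)$ There is a subspace $G_0$ of finite codimension in $G$ such that
\[
\int|W||u|^2dx\le4\int W_-|u|^2dx\qquad\text{for all }u\in U_j^+G_0 .
\]

$(b)$ If $W_-\le Ce^{-2\sigma|x|}$ with $\sigma>0$, then there is $C'$ such that
\[
\int|W||u|^2dx\le C'\|u\|_{X_\sigma}^2
\]
for all $u$ in the closure of $U_j^+G$ in $X_\sigma$.
\end{lemma}

\begin{proof}
Let $g\in G$, $u_1=U_1^+g$ and $u_2=U_2^+g$. Taking $h=S_2g$ in \eqref{twop} and using \eqref{pm}, we obtain
\[
\I(S_2^*S_1g,g)=-2\pi\Rt(Wu_1,u_2).
\]
Hence $\Rt(Wu_1,u_2)\le0$. The resolvent identity gives $u_1=u_2-R_1^+Wu_2$ and $u_2=u_1+R_2^+Wu_1$. Substituting one of these relations, we find for $u=u_j$ that
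\[
(Wu,u)\le|(R^+_{3-j}Wu,Wu)| .
\]
Put $A=|W|^{1/2}$ and $J=\operatorname{sign}W$. The operator $T=AR^+_{3-j}AJ$ is compact on $L^2$. Indeed, $A\le C\jx^{-\rho/2}$ and $s<\rho/2$, so multiplication by $A$ is bounded from $L^2$ to $L^{2,s}$ and compact from $H^{2,-s}$ to $L^2$. Since $|W|=W+2W_-$, we arrive at
\begin{equation}\label{basic}
\|Au\|^2\le2\int W_-|u|^2dx+\|TAu\|\,\|Au\|,\qquad u\in U_j^+G .
\end{equation}

(a) Choose $T_0$ of finite rank with $\|T-T_0\|\le1/2$, and let $G_0$ consist of all $g\in G$ with $T_0AU_j^+g=0$. For $u\in U_j^+G_0$ the last term in \eqref{basic} is at most $\frac12\|Au\|^2$.

(b) Suppose that no such bound holds on $U_j^+G$. Then there are $u^{(m)}\in U_j^+G$ with $\|Au^{(m)}\|=1$ and $u^{(m)}\to0$ in $X_\sigma$. The bounded sequence $Au^{(m)}$ tends to $0$ in $L^2_{\rm loc}$, and hence weakly in $L^2$. Thus $TAu^{(m)}\to0$, and \eqref{basic} yields $1\le0$. So the bound holds on $U_j^+G$, and it extends to the closure by Fatou's lemma.
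\end{proof}

We can now state the main result of this section.

\begin{theorem}\label{spec}
Let $n\ge2$. Assume that $W\ge0$ outside $B_a$ and that $W$ does not vanish almost everywhere outside $B_a$. Then $S_2^*S_1$ has infinitely many eigenvalues in the open lower half-plane.
\end{theorem}

\begin{proof}
The operator $S_2^*S_1$ is unitary and differs from $I$ by a compact operator. It therefore has an orthonormal basis of eigenfunctions, and the eigenvalues other than $1$ have finite multiplicity. Suppose that only finitely many eigenvalues lie in the open lower half-plane, and let $G$ be the orthogonal complement of their eigenspaces. Lemma \ref{key}(a) with $j=2$ gives a subspace $G_0$, of some finite codimension $N$ in $L^2(\Sp)$, such that
\begin{equation}\label{loc}
\int|W||u|^2dx\le4\|W\|_\infty\int_{B_a}|u|^2dx,\qquad u\in U_2^+G_0 .
\end{equation}

The set $\{|x|>a,\ W(x)>0\}$ has positive measure. Choose $N+1$ of its density points and small disjoint closed balls $D_0,\dots,D_N$ centered at them and disjoint from $\overline{B_a}$. If the balls are small enough, then $P_2v_i=0$ has a solution $v_i\ge1/2$ in a neighborhood of $D_i$. To see this, solve the Dirichlet problem with boundary value $1$ on a slightly larger ball by a Neumann series in $L^\infty$.

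The compact set $K=\overline{B_a}\cup D_0\cup\dots\cup D_N$ has connected complement. Extend $v_i$ by zero near the other components of $K$. By Lemma \ref{runge}(a), there are $g_i^{(m)}$ with $U_2^+g_i^{(m)}\to v_i$ in $L^2(K)$. For each $m$ there is a unit vector $c^{(m)}\in\C^{N+1}$ such that
\[
\sum_{i=0}^Nc_i^{(m)}g_i^{(m)}\in G_0 .
\]
Along a subsequence, $c^{(m)}$ converges to a unit vector $c$. Apply \eqref{loc} to the corresponding scattering solutions and pass to the limit. The right side tends to $0$, so
\[
\sum_{i=0}^N|c_i|^2\int_{D_i}Wv_i^2\,dx\le0 .
\]
Each of these integrals is positive, which is a contradiction.
\end{proof}

\section{Proofs of the main results}\label{sec4}

We use two known uniqueness theorems.

\begin{itemize}
\item[(U1)] Let $n\ge2$, let $B$ be a ball and let $q\in L^\infty(B)$. The set of Cauchy data on $\partial B$ of all $H^1(B)$ solutions of $(-\Delta+q)v=0$ determines $q$. See \cite{SU,NSU} for $n\ge3$ and \cite{Bu,BIY} for $n=2$.
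\item[(U2)] Let $n\ge3$. Two real potentials that are bounded in modulus by $Ce^{-\gamma|x|}$ for some $\gamma>0$, and have the same scattering matrix at one positive energy, coincide \cite{No94,UV}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $W\ge0$ outside $B_a$. Since $S_2^*S_1=I$, Theorem \ref{spec} shows that $W=0$ outside $B_a$.

Let $v_2\in H^1(B_{a+1})$ solve $P_2v_2=0$. By Lemma \ref{runge}(a) with $K=\overline{B_a}$ and by \eqref{orth}, the function $Wv_2$ annihilates $\E_1$. By Lemma \ref{decay}(a), $w=R_1^+(Wv_2)$ vanishes outside $\overline{B_a}$. Put $v_1=v_2-w$. Then $P_1v_1=Wv_2-Wv_2=0$ in $B_{a+1}$, and $v_1=v_2$ near $\partial B_{a+1}$. The same argument applies with the indices exchanged, so the two equations have the same Cauchy data on $\partial B_{a+1}$. By (U1), $V_1=V_2$ in $B_{a+1}$ as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
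For (i), apply Theorem \ref{main1} to the pairs $(V,0)$ and $(0,V)$. For (ii), note that the difference of two logarithmico-exponential functions is again such a function. By Hardy's theorem \cite{Ha} it is eventually positive, eventually negative or eventually zero. Hence Theorem \ref{main1} applies to the two potentials in one order or the other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}$(i)$]
We first recall a construction of Faddeev's exponentially growing solutions. Write $x=(x_1,x')$, let $\tau>0$ and put
\[
L_\tau=e^{-\tau x_1}(\Delta+k^2)e^{\tau x_1}.
\]
After a Fourier transform in $x'$, this operator becomes $(\partial_1+\tau-\mu)(\partial_1+\tau+\mu)$, where $\mu^2=|\xi'|^2-k^2$ and $\Rt\mu\ge0$. The first factor has a fundamental solution bounded by $1$. The second has one with $L^1(\R)$ norm at most $1/\tau$. Their convolution is bounded by $1/\tau$. By Plancherel's theorem and Minkowski's inequality, $L_\tau$ has a right inverse
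\[
E_\tau:L^1_{x_1}L^2_{x'}\to L^\infty_{x_1}L^2_{x'},\qquad\|E_\tau\|\le1/\tau .
\]
Since $\rho>n$, the functions $V_1$, $V_2$ and $W$ belong to $L^1(\R^n)$, to $L^1_{x_1}L^2_{x'}$ and to $L^1_{x_1}L^\infty_{x'}$, for any choice of the $x_1$-axis. Let $\beta_1$ be a real vector orthogonal to this axis with $|\beta_1|^2=\tau^2+k^2$, so that $L_\tau e^{i\beta_1\cdot x}=0$. For large $\tau$ the equation $r_1=E_\tau V_1(e^{i\beta_1\cdot x}+r_1)$ is solved by a Neumann series. We do the same for $V_2$ with a second such vector $\beta_2$ and with $x_1$ replaced by $-x_1$. This gives solutions of $P_j\psi_j=0$ in $\R^n$ of the form
\[
\psi_1=e^{\tau x_1}(e^{i\beta_1\cdot x}+r_1),\qquad
\psi_2=e^{-\tau x_1}(e^{i\beta_2\cdot x}+r_2),\qquad
\|r_j\|_{L^\infty_{x_1}L^2_{x'}}\le C/\tau .
\]

Fix such a $\tau$. Since $\psi_j\in X_{\tau+1}$, Lemma \ref{runge}(b) gives $u_j^{(m)}\in\E_j$ with $u_j^{(m)}\to\psi_j$ in $X_{\tau+2}$. The hypothesis on $W_-$ allows us to use Lemma \ref{key}(b) with $G=L^2(\Sp)$ and $\sigma=\tau+2$. Applied to $u_j^{(m)}-\psi_j$, it shows that
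\[
\int|W|\,|u_j^{(m)}-\psi_j|^2dx\to0,\qquad j=1,2 .
\]
We may therefore pass to the limit in \eqref{orth}, and we obtain $\int W\psi_1\overline{\psi_2}\,dx=0$. Consequently,
\[
\Big|\int We^{i(\beta_1-\beta_2)\cdot x}dx\Big|
\le\frac C\tau\|W\|_{L^1_{x_1}L^2_{x'}}+\frac C{\tau^2}\|W\|_{L^1_{x_1}L^\infty_{x'}},
\]
with $C$ independent of $\tau$.

Let $\xi\in\R^n$. Since $n\ge3$, we can choose the $x_1$-axis orthogonal to $\xi$, and a unit vector $e$ orthogonal to both. Take
\[
\beta_1=\lambda e+\xi/2,\qquad\beta_2=\lambda e-\xi/2,\qquad\lambda=(\tau^2+k^2-|\xi|^2/4)^{1/2}.
\]
Letting $\tau\to\infty$ gives $\int We^{i\xi\cdot x}dx=0$. Hence $W=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}$(ii)$]
Let $G$ be the space of all $g\in L^2(\Sp)$ vanishing outside $\Omega$, and put $\sigma=\delta/2$. Both $S_2^*S_1$ and $S_1^*S_2$ are the identity on $G$. Either $W_-$ or $(-W)_-$ is bounded by $Ce^{-2\sigma|x|}$. Lemma \ref{key}(b), applied to the pair $(V_1,V_2)$ in the first case and to $(V_2,V_1)$ in the second, shows that
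\begin{equation}\label{clos}
|W|^{1/2}u\in L^2\quad\text{for every $u$ in the closure $Y$ of $U_2^+G$ in $X_\sigma$.}
\end{equation}

On the connected complex manifold
\[
Q=\{\zeta\in\C^n:\ \zeta\cdot\zeta=1,\ k|\I\zeta|<\delta/4\}
\]
define
\[
e_\zeta(x)=e^{ik\zeta\cdot x},\qquad u(\zeta)=e_\zeta-R_2^+V_2e_\zeta .
\]
The map $\zeta\mapsto V_2e_\zeta$ is holomorphic with values in $L^{2,s}$, so $\zeta\mapsto u(\zeta)$ is holomorphic with values in $X_\sigma$. Moreover,
\[
U_2^+g=c_k\int_{\Sp}u(d)g(d)\,ds(d).
\]
If a bounded linear functional on $X_\sigma$ vanishes on $Y$, it therefore vanishes on $u(d)$ for $d\in\Omega$. A nonempty open subset of $\Sp$ is a uniqueness set for holomorphic functions on $Q$, so the functional vanishes on every $u(\zeta)$. Thus $u(\zeta)\in Y$ for all $\zeta\in Q$.

We have $R_2^+V_2e_\zeta\in L^{2,-s}$ and $|W|^{1/2}\le C\jx^{-s}$. Hence \eqref{clos} implies $|W|^{1/2}e_\zeta\in L^2$ for all $\zeta\in Q$. Take $\I\zeta$ to be a small positive or negative multiple of each coordinate vector in turn. Together with the decay of $V_2$, this gives
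\[
\int|V_1|e^{\varepsilon|x|}dx<\infty\qquad\text{for some }\varepsilon>0 .
\]
Let $\alpha$ be the H\"older exponent of $V_1$, and let $t=|V_1(y)|$. Then $|V_1|\ge t/2$ on the ball with center $y$ and radius $ct^{1/\alpha}\le1$, where $c>0$ does not depend on $y$. It follows that $t^{1+n/\alpha}\le Ce^{-\varepsilon|y|}$. So $V_1$ decays exponentially.

Both potentials now decay exponentially. As above, the kernel of $S_1-S_2$ is then real analytic in the incident direction $d$. It vanishes for $d\in\Omega$, and hence $S_1=S_2$. By (U2), $V_1=V_2$.
\end{proof}

\section{Conclusion}\label{sec5}

We have shown that two different real short-range potentials with the same scattering matrix at one energy must cross outside every ball, in any dimension $n\ge2$. For $n\ge3$ we have also replaced two-sided decay assumptions by one-sided ones. Two questions are not answered here. First, for a general pair of potentials our argument needs the negative part of the difference to decay faster than every exponential; we reach a fixed exponential rate only when one of the potentials itself decays exponentially. Second, we do not know whether Theorem \ref{main1} remains true if the potentials are ordered only in a half-space.

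\end{document}
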